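\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{simon}{Simon's Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RK}{\mathrm{RK}}
\newcommand{\Comf}{\mathrm{C}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\wt}{\widetilde}
\newcommand{\ssup}{\operatorname{sup}^{+}}

\begin{document}

\title[Embedding countable sets in $(\beta\omega,\le_\RK)$]
{A short proof of the embedding theorems\\
for the Rudin--Keisler and Comfort orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it MSC~2020}: Primary 54D80, 03E05; Secondary 54D35, 06A06}

\begin{abstract}
Poliakov and Saveliev proved in $\ZFC$ that two lattices, the finite
subsets of $2^{\mathfrak c}$ and the countable subsets of $\omega_1$,
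embed in $\beta\omega$ equipped with any relation between the
Rudin--Keisler and Comfort preorders. We obtain both theorems from one
recursive formula, verified by two short inductions. The formula embeds
the lattice of all countable subsets of $2^{\mathfrak c}$, which
contains both lattices and whose embeddability was left open in their
paper.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Which partial orders occur inside the Rudin--Keisler preorder
$\le_\RK$ on the set $\beta\omega$ of ultrafilters over $\omega$?
For antichains, the answer in $\ZFC$ has long been known.
Kunen~\cite{Kunen72} found incomparable ultrafilters, and Shelah and
M.\,E.~Rudin~\cite{ShelahRudin} found $2^{\mathfrak c}$ of them.
After Kunen~\cite{Kunen78} had constructed weak $P$-points,
Simon~\cite{Simon} showed that an antichain of size $2^{\mathfrak c}$
can be formed from such points. By a theorem of
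Garc\'{\i}a-Ferreira~\cite{GF}, it is then also an antichain in the
Comfort preorder $\le_\Comf$, which includes $\le_\RK$.

Richer orders were first embedded under additional axioms.
Blass~\cite{Blass} embedded $(\mathscr P(\omega),\subseteq)$
under $\CH$, and Raghavan and Shelah~\cite{RS} embedded
$\mathscr P(\omega)/\mathrm{fin}$, even into the $P$-points, under
Martin's axiom.

In $\ZFC$, the case of finite orders was still listed as open by Hart
and van Mill \cite[Problem~61]{HvM}. It was settled by Poliakov and
Saveliev in \cite{PS}, with an announcement in \cite{PSnote}. Their
two main theorems \cite[Theorems 3 and~4]{PS} state that the lattices
$(\mathscr P_\omega(2^{\mathfrak c}),\subseteq)$ and
$(\mathscr P_{\omega_1}(\omega_1),\subseteq)$ embed in
$(\beta\omega,R)$ whenever
${\le_\RK}\subseteq R\subseteq{\le_\Comf}$. Both proofs start from
Simon's antichain and from characterizations of weak $P$-points. The
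first uses tensor products. The second uses sums iterated along a
ladder system on $\omega_1$: the ultrafilters are indexed by a set and
an ordinal, and are compared in four lemmas involving three transfinite
inductions. In the last section of \cite{PS}, the embeddability of
$(\mathscr P_{\omega_1}(2^{\mathfrak c}),\subseteq)$ is raised as a
possible further step.

We give a single short proof of both theorems, which also takes this
step (Theorem~\ref{t: main}). Two ideas are borrowed from \cite{PS}:
incomparable weak $P$-points serve as coordinates, and sums are taken
along fixed ladders, with separate points reserved for limit ordinals.
The simplification comes from two changes. First, the recursion is on
the countable set itself, and passes from a set straight to its
initial segments. This removes the ordinal parameter, the distinction
between successor and limit steps, and the bound $\omega_1$. Second, a
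failure of $\le_\Comf$ is witnessed directly, by the space
$\beta\omega$ with one point deleted. This replaces the analysis of
weak $P$-points below products and iterated sums, as well as the appeal
to Garc\'{\i}a-Ferreira's theorem. The only result used without proof
is the existence of Simon's antichain, which \cite{PS} also quotes.

\section{Definitions}\label{sec: def}

We work in $\ZFC$. ``Countable'' means ``at most countable'', and
$\mathscr P_\kappa(\lambda)$ is the set of subsets of $\lambda$ of
cardinality $<\kappa$.

\subsection*{Limits and sums}
Natural numbers are identified with principal ultrafilters. We write
$\forall^{\mathfrak u}n\:\varphi(n)$ for
$\{n:\varphi(n)\}\in\mathfrak u$. The $\mathfrak u$-limit of a sequence
$(\mathfrak z_n)_{n<\omega}$ in the compact Hausdorff space
$\beta\omega$ is
$$
\lim_{n\to\mathfrak u}\mathfrak z_n=
\{S\subseteq\omega:\forall^{\mathfrak u}n\;S\in\mathfrak z_n\}.
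$$
For $f:\omega\to\omega$, put
$\wt f(\mathfrak u):=\lim_{n\to\mathfrak u}f(n)
=\{S:f^{-1}[S]\in\mathfrak u\}$.
Fix a bijection $(n,m)\mapsto\langle n,m\rangle$ of $\omega^2$ onto
$\omega$. The $\mathfrak u$-{\it sum} of ultrafilters $\mathfrak v_n$,
$n<\omega$, is the ultrafilter
$$
\sum_{n\to\mathfrak u}\mathfrak v_n:=
\{S\subseteq\omega:
\forall^{\mathfrak u}n\;\forall^{\mathfrak v_n}m\;
\langle n,m\rangle\in S\}.
$$

\subsection*{Preorders}
We have $\mathfrak u\le_\RK\mathfrak v$ iff
$\mathfrak u=\wt f(\mathfrak v)$ for some $f:\omega\to\omega$.
A Tychonoff space is $\mathfrak v$-{\it compact} iff each sequence in
it has a $\mathfrak v$-limit in it. For a subspace
$Z\subseteq\beta\omega$, this says that
$\lim_{n\to\mathfrak v}\mathfrak z_n\in Z$ whenever all
$\mathfrak z_n$ are in $Z$. We have $\mathfrak u\le_\Comf\mathfrak v$
iff all $\mathfrak v$-compact spaces are $\mathfrak u$-compact.

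\subsection*{Weak $P$-points}
A nonprincipal $\mathfrak w\in\beta\omega$ is a {\it weak $P$-point}
iff it lies outside the closure of each countable set $A$ of
nonprincipal ultrafilters with $\mathfrak w\notin A$. In other words,
for each such $A$, some $S\in\mathfrak w$ belongs to no member of $A$.

\begin{simon}[\cite{Simon}]
There are $2^{\mathfrak c}$ pairwise $\le_\RK$-incomparable weak
$P$-points in $\beta\omega\setminus\omega$.
\end{simon}

\section{Sums and weak $P$-points}\label{sec: lemmas}

Neither lemma of this section is new. The first collects standard
properties of sums (cf.\ \cite{Frolik,Booth,GF}). The second is a form
of \cite[Theorem~2.10]{GF}; compare also \cite[Theorem~1]{PS}. We prove
both from the definitions.

\begin{lm}\label{l: sums}
Let $\mathfrak s=\sum_{n\to\mathfrak u}\mathfrak v_n$.
\begin{enumerate}
\item[(a)] $\mathfrak u\le_\RK\mathfrak s$.
\item[(b)] If $\mathfrak w\le_\RK\mathfrak v_n$ for
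$\mathfrak u$-almost all $n$, then $\mathfrak w\le_\RK\mathfrak s$.
\item[(c)] If $\mathfrak w_n\le_\RK\mathfrak v_n$ for all $n$, then
$\sum_{n\to\mathfrak u}\mathfrak w_n\le_\RK\mathfrak s$.
\item[(d)] If $Z\subseteq\beta\omega$ is $\mathfrak u$-compact and is
$\mathfrak v_n$-compact for all $n$, then $Z$ is
$\mathfrak s$-compact.
\end{enumerate}
\end{lm}

\begin{proof}
In (b) and (c), let $f_n$ witness the $n$th inequality, taking $f_n$
arbitrary for the exceptional $n$ in (b). Then (a), (b) and (c) are
witnessed by the maps sending $\langle n,m\rangle$ to $n$, to $f_n(m)$
and to $\langle n,f_n(m)\rangle$, respectively. Part (d) follows from
the identity
$$
\lim_{k\to\mathfrak s}\mathfrak z_k=
\lim_{n\to\mathfrak u}\,\lim_{m\to\mathfrak v_n}
\mathfrak z_{\langle n,m\rangle},
$$
both sides of which consist of those $S$ for which
$\forall^{\mathfrak u}n\;\forall^{\mathfrak v_n}m\;
S\in\mathfrak z_{\langle n,m\rangle}$.
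\end{proof}

\begin{lm}\label{l: test}
Let $\mathfrak w$ be a weak $P$-point and $\mathfrak v\in\beta\omega$.
Then $\beta\omega\setminus\{\mathfrak w\}$ is $\mathfrak v$-compact
iff $\mathfrak w\not\le_\RK\mathfrak v$.
\end{lm}

\begin{proof}
If $\mathfrak w\le_\RK\mathfrak v$, then $\mathfrak w$ is the
$\mathfrak v$-limit of a sequence in $\omega$, so
$\beta\omega\setminus\{\mathfrak w\}$ is not $\mathfrak v$-compact.
Conversely, let $\mathfrak w=\lim_{n\to\mathfrak v}\mathfrak z_n$ with
all $\mathfrak z_n\ne\mathfrak w$. Choose $S\in\mathfrak w$ belonging
to no nonprincipal $\mathfrak z_n$. Since $\mathfrak v$-almost all
$\mathfrak z_n$ contain $S$, almost all of them are principal.
Replacing the others by $0$, we get $f:\omega\to\omega$ with
$\wt f(\mathfrak v)=\mathfrak w$.
\end{proof}

\section{Embedding of the lattice
$(\mathscr P_{\omega_1}(2^{\mathfrak c}),\subseteq)$}\label{sec: main}

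\begin{thm}[The Main Theorem]\label{t: main}
There is a map $e:\mathscr P_{\omega_1}(2^{\mathfrak c})\to\beta\omega$
such that, for all countable $X,Y\subseteq2^{\mathfrak c}$,
\begin{enumerate}
\item[(i)] $X\subseteq Y$ implies $e(X)\le_\RK e(Y)$;
\item[(ii)] $e(X)\le_\Comf e(Y)$ implies $X\subseteq Y$.
\end{enumerate}
Hence $e$ embeds $(\mathscr P_{\omega_1}(2^{\mathfrak c}),\subseteq)$
in $(\beta\omega,R)$ for every relation $R$ with
${\le_\RK}\subseteq R\subseteq{\le_\Comf}$.
\end{thm}

\begin{proof}
By Simon's Theorem, choose pairwise $\le_\RK$-incomparable weak
$P$-points $\mathfrak u_\delta$ indexed by the ordinals
$\delta\le2^{\mathfrak c}$. For each $\delta\le2^{\mathfrak c}$ that is
a successor or has cofinality $\omega$, fix ordinals $\delta_n<\delta$,
$n<\omega$, such that
\begin{equation}\label{e: ladder}
\text{if $\gamma<\delta$, then $\gamma\le\delta_n$ for all but
finitely many $n$.}
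\end{equation}
(Take the constant sequence $\delta-1$ in the first case, and an
increasing cofinal sequence in the second.)

Let $\ssup X$ be the least ordinal $\delta$ with $X\subseteq\delta$.
If $X$ is countable and nonempty, this ordinal is of one of the two
kinds above. Put $e(\emptyset):=0$ and, for countable nonempty
$X\subseteq2^{\mathfrak c}$,
\begin{equation}\label{e: def}
e(X):=\sum_{n\to\mathfrak u_\delta}e(X\cap\delta_n),
\qquad\text{where }\delta=\ssup X.
\end{equation}
This is a recursion on $\ssup X$, since
$\ssup(X\cap\delta_n)\le\delta_n<\delta$.

(i). We use induction on $\delta=\ssup Y$, the case $Y=\emptyset$ being
trivial. Let $X\subseteq Y$. The induction hypothesis gives
$$
e(X\cap\delta_n)\le_\RK e(Y\cap\delta_n)\quad\text{for all }n.
$$
If $\ssup X=\delta$, then $e(X)\le_\RK e(Y)$ by Lemma~\ref{l: sums}(c).
If $\ssup X<\delta$, then by \eqref{e: ladder} we have
$X\cap\delta_n=X$ for all but finitely many $n$. As
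$\mathfrak u_\delta$ is nonprincipal, $e(X)\le_\RK e(Y)$ by
Lemma~\ref{l: sums}(b).

(ii). Suppose $\alpha\in X\setminus Y$, and let
$Z:=\beta\omega\setminus\{\mathfrak u_{\alpha+1}\}$. By
Lemma~\ref{l: sums}(a) and (i),
$$
\mathfrak u_{\alpha+1}\le_\RK e(\{\alpha\})\le_\RK e(X),
$$
so $Z$ is not $e(X)$-compact by Lemma~\ref{l: test}.

On the other hand, $Z$ is $e(W)$-compact for every countable
$W\subseteq2^{\mathfrak c}$ with $\alpha\notin W$. We check this by
induction on $\delta=\ssup W$. If $W=\emptyset$, then $e(W)$ is
principal and the claim is trivial. Otherwise, note that
$\delta\ne\alpha+1$ because $\alpha\notin W$. Hence
$\mathfrak u_{\alpha+1}\not\le_\RK\mathfrak u_\delta$, and $Z$ is
$\mathfrak u_\delta$-compact by Lemma~\ref{l: test}. By the induction
hypothesis, $Z$ is also $e(W\cap\delta_n)$-compact for all $n$. So it
is $e(W)$-compact by Lemma~\ref{l: sums}(d).

Thus $Z$ is $e(Y)$-compact but not $e(X)$-compact, and
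$e(X)\not\le_\Comf e(Y)$.

Finally, if ${\le_\RK}\subseteq R\subseteq{\le_\Comf}$, then (i) and
(ii) show that $X\subseteq Y$ iff $e(X)\,R\,e(Y)$. In particular, $e$
is injective.
\end{proof}

Restricting $e$ to $\mathscr P_\omega(2^{\mathfrak c})$ gives the First
Main Theorem of \cite{PS}, where the underlying set of cardinality
$2^{\mathfrak c}$ is taken to be $\beta\omega$. Restricting $e$ to
$\mathscr P_{\omega_1}(\omega_1)$ gives the Second Main Theorem.

Call a partial order {\it locally countable} iff each of its elements
has countably many predecessors. The next statement includes both
universality results \cite[Corollaries 1 and~2]{PS}, and with them the
solution of Problem~61.

\begin{cor}\label{c: universal}
Let ${\le_\RK}\subseteq R\subseteq{\le_\Comf}$. A locally countable
partial order $P$ embeds in $(\beta\omega,R)$ iff
$|P|\le2^{\mathfrak c}$.
\end{cor}

\begin{proof}
The condition is necessary since $|\beta\omega|=2^{\mathfrak c}$. If it
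holds, assume that the underlying set of $P$ is a subset of
$2^{\mathfrak c}$, and send $x$ to $e(\{y:y\le_P x\})$.
\end{proof}

\begin{remark}
For finite $X$, formula \eqref{e: def} yields, up to isomorphism, the
tensor product of the $\mathfrak u_{\alpha+1}$, $\alpha\in X$, in
decreasing order of indices. Apart from the indexing, this is the first
construction of \cite{PS}. The second construction of \cite{PS} has a
stage for every ordinal below the bound of $X$, and so cannot pass an
ordinal of uncountable cofinality. The recursion \eqref{e: def} never
meets such an ordinal.
\end{remark}

\section{Concluding remarks}\label{sec: conclusion}

Neither cardinal in Theorem~\ref{t: main} can be increased in $\ZFC$.
For $2^{\mathfrak c}$ this is clear. As for $\omega_1$, an ultrafilter
over $\omega$ has at most $\mathfrak c$ predecessors in $\le_\RK$, so
$(\mathscr P(\omega_1),\subseteq)$ does not embed in
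$(\beta\omega,\le_\RK)$ when $2^{\aleph_1}>\mathfrak c$, for instance
under $\CH$.

Saveliev has suggested \cite[Section~6]{PS} that a partial order embeds
as soon as it has at most $2^{\mathfrak c}$ elements, each with at most
$\mathfrak c$ predecessors. Corollary~\ref{c: universal} confirms this
for locally countable orders. The general case is not decided here.

\end{document}
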